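\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corr}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{question}[prop]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\uno}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Sharp thresholds for SPR in $C(K)$]{Sharp thresholds and optimal constants for stable phase retrieval in $C(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a complete answer to a question of Freeman, Oikhberg, Pineau and Taylor on the subspaces of $C(K)$ that do stable phase retrieval (SPR). Over both scalar fields, we classify the separable SPR subspaces of $C(K)$ up to isomorphism, and we determine exactly when $C(K)$ contains an isometric SPR copy of $C[1,\omega^\alpha\cdot m]$ for a countable ordinal $\alpha$. In particular, the question has a negative answer for $\alpha=\omega$. For real scalars we also find the best constant in the embedding theorem of Garc\'ia-S\'anchez, de Hevia and Taylor: if $K^{(\alpha\odot 2)}$ has $n\geq1$ points, the least SPR constant of an isometric copy of $C[1,\omega^\alpha]$ is $1+\sec\frac{\pi}{4n-1}$, while if this set is empty, no constant below $4$ is possible.
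\end{abstract}

\maketitle

\section{Introduction}

A detector in a diffraction experiment records intensities, and a measurement of a quantum state yields a probability density. In both cases one sees the modulus of a function and wants the function itself. This can only succeed if the function is known to lie in a special class, and even then a constant unimodular factor is lost. Since the data are noisy, one also wants the reconstruction to be Lipschitz. This article concerns the spaces of continuous functions in which such a reconstruction is possible.

\subsection{Stable phase retrieval as a property of subspaces}
Throughout, compact spaces are Hausdorff, subspaces are closed, and the scalar field $\F$ is $\R$ or $\C$ unless we specify it. We use the formulation of \cite{FOPT}.

\begin{defi}
A subspace $E$ of $C(K)$ does \emph{$C$-stable phase retrieval} (\emph{$C$-SPR}) if
\[
\min_{|\lambda|=1}\|f-\lambda g\|\leq C\,\big\||f|-|g|\big\|\qquad(f,g\in E).
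\]
It does \emph{SPR} if this holds for some $C\geq1$.
\end{defi}

Write $K^{(\alpha)}$ for the Cantor--Bendixson derivative of order $\alpha$. The space $C(K)$ has an infinite-dimensional SPR subspace exactly when $K^{(2)}\neq\varnothing$, and it has an isometric SPR copy of every separable Banach space exactly when $K$ is not scattered. For real scalars this goes back to \cite[Section 6]{FOPT}, and for complex scalars it is \cite[Theorems 2.5 and 2.10]{GHT}. Freeman, Oikhberg, Pineau and Taylor asked what happens between these two extremes.

\begin{question}[{\cite[Question 6.4]{FOPT}}]\label{q:main}
How do the SPR subspaces of $C(K)$ depend on the number of nonempty derivatives of $K$? In particular, when $K^{(\alpha)}$ is infinite, must $C(K)$ have an SPR subspace isomorphic to $C[0,\omega^\alpha]$?
\end{question}

Garc\'ia-S\'anchez and de Hevia \cite{GH} solved the isometric version for finite $\alpha$. For general countable $\alpha$, the best result we know of is due to Garc\'ia-S\'anchez, de Hevia and Taylor \cite[Theorems 3.5 and 3.7]{GHT}. Let $\alpha\odot2$ be the natural sum of $\alpha$ with itself. They show that $C(K)$ contains a $3$-SPR isometric copy of $C[1,\omega^\alpha]$ if $\F=\R$ and $K^{(\alpha\odot2)}\neq\varnothing$, and an isometric SPR copy if $\F=\C$ and $|K^{(\alpha\odot2)}|\geq2$.

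\subsection{Summary of the results and outline of the proofs}

\subsubsection{The results}
Our first theorem answers the first half of Question \ref{q:main} for separable subspaces.

\begin{theorem}\label{thm:isomorphic}
Let $K$ be a scattered compact space and $E$ a separable infinite-dimensional Banach space. The following are equivalent:
\begin{enumerate}[(i)]
\item $E$ is isomorphic to an SPR subspace of $C(K)$.
\item There is $\beta<\omega_1$ such that $K^{(\omega^\beta\cdot2)}\neq\varnothing$ and $E$ is isomorphic to a subspace of $C[1,\omega^{\omega^\beta}]$.
\end{enumerate}
\end{theorem}

Every ordinal $\alpha\geq1$ can be written uniquely as
\begin{equation}\label{eq:leading}
\alpha=\rho\cdot k+\alpha',\qquad \rho=\omega^\beta,\quad 1\leq k<\omega,\quad \alpha'<\rho .
\end{equation}
We call $\rho$ the \emph{leading power} and $k$ the \emph{leading coefficient} of $\alpha$. For finite $\alpha$ they are $1$ and $\alpha$. The next theorem replaces the hypotheses of \cite{GHT} by necessary and sufficient ones, and keeps the SPR constant absolute.

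\begin{theorem}\label{thm:isometric}
Let $K$ be a compact space, let $1\leq\alpha<\omega_1$ have leading power $\rho$, and let $L=[1,\omega^\alpha\cdot m]$ with $1\leq m<\omega$.
\begin{enumerate}[(a)]
\item $C(K)$ has an SPR subspace isomorphic to $C(L)$ if and only if $K^{(\rho\cdot2)}\neq\varnothing$.
\item $C(K)$ has an SPR subspace isometric to $C(L)$ if and only if
\[
\begin{cases}
K^{(\rho\cdot2)}\neq\varnothing&\text{when }\alpha<\rho\cdot2,\\
|K^{(\alpha)}|\geq m+1&\text{when }\alpha=\rho\cdot2,\\
|K^{(\alpha)}|\geq m&\text{when }\alpha>\rho\cdot2.
\end{cases}
\]
\end{enumerate}
When the condition in (b) holds, the copy can be chosen to do $(10+\eps)$-SPR if $\F=\R$, for any given $\eps>0$, and $47$-SPR if $\F=\C$.
\end{theorem}

For finite $\alpha$ and $m=1$, the criterion in (b) is the one found in \cite{GH}. We will also see that all SPR subspaces of $C[0,\xi]$ are separable, however large the ordinal $\xi$ is (Theorem \ref{thm:separable}). Thus no number of nonempty derivatives guarantees a nonseparable SPR subspace, and the second half of Question \ref{q:main} is settled for all ordinals.

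\begin{corr}\label{cor:answer}
Let $\alpha\geq1$ be an ordinal. The following are equivalent:
\begin{enumerate}[(i)]
\item Whenever $K^{(\alpha)}$ is infinite, $C(K)$ has an SPR subspace isomorphic to $C[0,\omega^\alpha]$.
\item Whenever $K^{(\alpha)}$ is infinite, $C(K)$ has an SPR subspace isometric to $C[0,\omega^\alpha]$.
\item Either $\alpha=1$, or $\alpha$ is countable and its leading coefficient is at least $2$.
\end{enumerate}
\end{corr}

The first counterexample is $\alpha=\omega$, $K=[1,\omega^{\omega+1}]$. The introduction of \cite{GHT} announces a positive isomorphic answer for all countable $\alpha$. What is proved there, in Corollaries 3.6 and 3.8, is a positive answer for $\alpha\geq\rho\cdot2$, and Corollary \ref{cor:answer} shows that this restriction cannot be removed.

The ordinal $\alpha\odot2$ plays no part in Theorem \ref{thm:isometric}. It is, however, the exact threshold for small constants. For real scalars, let $\kappa_\alpha(K)$ be the infimum of all $C$ such that $C(K)$ has a $C$-SPR subspace isometric to $C[1,\omega^\alpha]$, with $\inf\varnothing=\infty$.

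\begin{theorem}\label{thm:constant}
Let $\F=\R$, let $K$ be a compact space, and let $1\leq\alpha<\omega_1$.
\begin{enumerate}[(a)]
\item If $K^{(\alpha\odot2)}$ has exactly $n$ points, $1\leq n<\omega$, then
\[
\kappa_\alpha(K)=1+\sec\frac{\pi}{4n-1},
\]
and the infimum is attained.
\item If $K^{(\alpha\odot2)}$ is infinite, then $\kappa_\alpha(K)=2$.
\item If $K^{(\alpha\odot2)}$ is empty, then $\kappa_\alpha(K)\geq4$. The infimum of $\kappa_\alpha(K)$ over all such $K$ is $4$, unless $\alpha$ is a power of $\omega$, in which case it is $\infty$.
\end{enumerate}
\end{theorem}

For $n=1$ the formula gives $3$, so the constant in \cite[Theorem 3.5]{GHT} is best possible under the hypothesis made there. A second point lowers it to $2.109\ldots$, and by (c) that hypothesis is necessary for any constant below $4$. In case (c), Theorem \ref{thm:isometric} decides whether $\kappa_\alpha(K)$ is finite and then places it in $[4,10]$. We do not compute its exact value in that range, nor the optimal complex constants.

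\subsubsection{Overlaps and the plan of the proofs}
Two unit vectors of an SPR subspace $E$ must be large at a common point. Hence the set on which a single unit vector is large is already norming for $E$. If $E$ does not embed into $C(S)$ for any countable compact $S$ with $S^{(\rho)}=\varnothing$, each of these sets meets $K^{(\rho)}$. Then $K^{(\rho)}$ is norming as well, and it must in turn survive $\rho$ derivations. This is the source of the ordinal $\rho\cdot2$ in Section \ref{sec:obstructions}.

In Section \ref{sec:embeddings} we construct the embeddings. As in \cite{FOPT,GH,GHT}, overlaps are created by combining the values of a function at pairs of points. We first embed $C(L)$, with distortion at most $7$, into a space $C(S)$ with fewer derivatives, and only then form pairs. A separate copy of $L$ restores the isometry.

Section \ref{sec:constant} proves Theorem \ref{thm:constant}. There each point of $K^{(\alpha\odot2)}$ beyond the first pays for one weighted difference $wf(s)-f(t)$. The best choice of weights obeys the Chebyshev recurrence, which explains the secant.

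\medskip

We close the introduction with notation and the known facts that we use. The \emph{natural sum} $\xi\oplus\eta$ is obtained by adding the coefficients of the Cantor normal forms, and $\alpha\odot2=\alpha\oplus\alpha$. This sum is commutative, and
\begin{equation}\label{eq:natural}
\xi\oplus\eta\text{ is the least ordinal exceeding all }\xi'\oplus\eta\ (\xi'<\xi)\text{ and all }\xi\oplus\eta'\ (\eta'<\eta).
\end{equation}
If $S$ is a countable compact space, the \emph{rank} $r(s)$ of $s\in S$ is the largest $\xi$ with $s\in S^{(\xi)}$, and $\rk S=\max_s r(s)$. By the Mazurkiewicz--Sierpi\'nski theorem \cite[Theorem 8.6.10]{Semadeni}, $S$ is homeomorphic to $[1,\omega^\xi\cdot m]$ with $\xi=\rk S$ and $m=|S^{(\xi)}|$. We write $\chi_A$ for a characteristic function, $\chi_s$ for $\chi_{\{s\}}$, $\uno$ for the constant function, and $S_E$ for the unit sphere of $E$. All operators are linear.

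\begin{enumerate}[(F1)]
\item We have $(K^{(\xi)})^{(\eta)}=K^{(\xi+\eta)}$, and $H^{(\xi)}\subseteq H\cap K^{(\xi)}$ for closed $H\subseteq K$. If $q:K\to S$ is a continuous surjection of compact spaces, then $S^{(\xi)}\subseteq q(K^{(\xi)})$.

\item In a product of two countable compact spaces, $r(s,t)\leq r(s)\oplus r(t)$. Indeed, the right-hand side is strictly smaller at every other point of a small neighborhood of $(s,t)$, so transfinite induction applies.

\item Let $\rho=\omega^\beta$ with $\beta<\omega_1$, and let $S$ be countable and compact. If $\rho\leq\rk S<\rho\cdot\omega$, then $C(S)$ is isomorphic to $C[1,\omega^\rho]$ \cite{BP}. If $\rk S<\rho$, then $C[1,\omega^\rho]$ does not embed isomorphically into $C(S)$, since its Szlenk index $\omega^{\beta+1}$ is larger than that of $C(S)$ \cite{Samuel,HL}. The complex cases follow by complexification and from the real isomorphism between $C(S;\C)$ and $C(S\sqcup S;\R)$.

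\item (Holszty\'nski \cite{Hol}.) If $T:C(L)\to C(K)$ is an isometric embedding, there are a closed set $F\subseteq K$ and a continuous surjection $\phi:F\to L$ with $|Tf(x)|=|f(\phi(x))|$ for all $x\in F$ and $f\in C(L)$.

\item Let $S$ be countable and compact. Suppose that, for some $\xi$, the set $K^{(\xi)}$ is nonempty, $S^{(\xi)}$ is finite, and $|S^{(\xi)}|\leq|K^{(\xi)}|$. Then there is an isometric embedding $J:C(S)\to C(K)$ such that every functional $f\mapsto f(s)$, $s\in S$, has the form $f\mapsto Jf(x)$ for some $x\in K$. Consequently, $J$ maps $C$-SPR subspaces onto $C$-SPR subspaces. This is \cite[Propositions 3.1 and 3.5]{GH}, a refinement of a construction of Rondo\v s and Sobota \cite{RS}. (If $S^{(\xi)}=\varnothing$, note that $K^{(\rk S)}$ is infinite.)
\end{enumerate}

\section{Obstructions to SPR embeddings into \texorpdfstring{$C(K)$}{C(K)}}\label{sec:obstructions}

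This section contains the necessary conditions in Theorems \ref{thm:isomorphic} and \ref{thm:isometric}, followed by the separability theorem for ordinal intervals. All of them rest on the absence of almost disjoint pairs in an SPR subspace. That fact is known \cite{FOPT,Bil,CGH}, and we include the short proof. For real numbers we will use the identity
\begin{equation}\label{eq:identity}
\big||a|-|b|\big|=|a+b|\wedge|a-b|.
\end{equation}

\begin{lemma}\label{lem:overlap}
If $E\subseteq C(K)$ does $C$-SPR, there is $c>0$ such that $\||u|\wedge|v|\|\geq c$ for all $u,v\in S_E$. For real scalars one can take $c=1/C$.
\end{lemma}

\begin{proof}
In the real case, apply \eqref{eq:identity} and the SPR inequality to $(u+v)/2$ and $(u-v)/2$. In the complex case, put $\eps=\||u|\wedge|v|\|$ and assume $\eps<1$. We have $\||u+v|-|u-v|\|\leq2\eps$. If $|\lambda|=1$, one of the numbers $|1\pm\lambda|$ is at least $\sqrt2$ and the other is at most $\sqrt2$. Evaluating at a point where $|u|=1$ or where $|v|=1$, as appropriate, gives
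\[
\|(u+v)-\lambda(u-v)\|=\|(1-\lambda)u+(1+\lambda)v\|\geq\sqrt2(1-\eps).
\]
Hence $\sqrt2(1-\eps)\leq2C\eps$, and $c=1/(1+\sqrt2C)$ works.
\end{proof}

\subsection{The isomorphic obstruction}
We first pass to countable compact spaces.

\begin{lemma}\label{lem:countable}
Let $K$ be a scattered compact space and $E\subseteq C(K)$ a separable subspace. There is a countable compact space $K_0$ with $|K_0^{(\xi)}|\leq|K^{(\xi)}|$ for all $\xi$, such that $C(K_0)$ contains an isometric copy of $E$. If $E$ does $C$-SPR, so does this copy.
\end{lemma}

\begin{proof}
Let $(f_i)$ be dense in $E$, let $q=(f_i)_i:K\to\F^\N$, and put $K_0=q(K)$. By (F1), $K_0$ satisfies the inequalities and is scattered. Being metrizable, it is countable. The map $h\mapsto h\circ q$ is an isometry from $C(K_0)$ into $C(K)$ that preserves moduli and whose range contains $E$.
\end{proof}

\begin{prop}\label{prop:doubling}
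Let $K$ be a countable compact space, $E\subseteq C(K)$ an SPR subspace, and $\rho\geq1$ an ordinal. Suppose that $E$ does not embed isomorphically into $C(S)$ for any countable compact $S$ with $S^{(\rho)}=\varnothing$. Then, with $c$ as in Lemma \ref{lem:overlap}, for every $u\in S_E$ there is $x\in K^{(\rho)}$ with $|u(x)|\geq c$. Moreover, $K^{(\rho\cdot2)}\neq\varnothing$.
\end{prop}

\begin{proof}
Fix $u\in S_E$ and let $H=\{x\in K:|u(x)|\geq c\}$. By Lemma \ref{lem:overlap}, $\|v|_H\|\geq c$ for every $v\in S_E$. So restriction to $H$ embeds $E$ isomorphically into $C(H)$, and $H^{(\rho)}\neq\varnothing$. Since $H^{(\rho)}\subseteq H\cap K^{(\rho)}$, the first assertion follows.

That assertion says that restriction to $K^{(\rho)}$ is also an isomorphic embedding of $E$. The hypothesis now gives $K^{(\rho\cdot2)}=(K^{(\rho)})^{(\rho)}\neq\varnothing$.
\end{proof}

\subsection{The isometric obstruction}
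At the critical ordinal $\rho\cdot2$, an isometric SPR copy needs one more point than a mere isometric copy. The case $\rho=m=1$ is due to \cite{GH}.

\begin{prop}\label{prop:extra}
Let $\rho=\omega^\beta$ be countable, $\alpha=\rho\cdot2$ and $L=[1,\omega^\alpha\cdot m]$. If $T:C(L)\to C(K)$ is an isometric embedding with SPR range, then $|K^{(\alpha)}|\geq m+1$.
\end{prop}

\begin{proof}
Suppose that $|K^{(\alpha)}|\leq m$. Then $K$ is scattered, and by Lemma \ref{lem:countable} we may assume that it is countable. Take $F$ and $\phi$ as in (F4). By (F1), the $m$ points of $L^{(\alpha)}$ lie in $\phi(F\cap K^{(\alpha)})$. Therefore $K^{(\alpha)}\subseteq F$ and $\phi(K^{(\alpha)})=L^{(\alpha)}$.

The clopen set $A=[1,\omega^\rho]$ misses $L^{(\alpha)}$, so $h=\chi_{L\setminus A}$ satisfies $|Th|=1$ on $K^{(\alpha)}$. By (F3), Proposition \ref{prop:doubling} applies to $T(C(L))$. Let $c$ be the constant there, and set
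\[
G=\{x\in K^{(\rho)}:|Th(x)|\leq1-c\}.
\]
This set is closed, and $G^{(\rho)}\subseteq G\cap K^{(\alpha)}=\varnothing$.

Let $f\in C(L)$ have norm one and vanish outside $A$. Since $\|h+\lambda f\|=1$ for all unimodular $\lambda$, we have $|Th|+|Tf|\leq1$ on $K$. Proposition \ref{prop:doubling} provides $x\in K^{(\rho)}$ with $|Tf(x)|\geq c$, and this point must lie in $G$. Thus $f\mapsto Tf|_G$ embeds $C(A)$ isomorphically into $C(G)$, contrary to (F3).
\end{proof}

\subsection{Uncountable ordinals}
The space $[0,1]$ already shows that Question \ref{q:main} fails for uncountable $\alpha$, for reasons of density. The next result shows that it still fails when $K$ is an ordinal interval of any length.

\begin{theorem}\label{thm:separable}
For every ordinal $\xi$, every SPR subspace of $C[0,\xi]$ is separable.
\end{theorem}

\begin{proof}
Suppose that $E$ is a nonseparable SPR subspace, take $c$ from Lemma \ref{lem:overlap}, and fix $0<\eps<c/4$. By Riesz's lemma, $S_E$ contains uncountably many vectors at mutual distance at least $1/2$. By the Stone--Weierstrass theorem, each of them is within $\eps$ of a function $\sum_{i=1}^pb_i\chi_{[0,a_i]}$ whose coefficients come from a fixed countable dense subset of $\F$. Infinitely many of the vectors share the same $p$ and $(b_i)$. We thus obtain a $1/2$-separated sequence $(f_n)$ in $S_E$ and functions
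\[
h_n=\sum_{i=1}^pb_i\chi_{[0,a_{i,n}]},\qquad\|f_n-h_n\|\leq\eps .
\]
After passing to a subsequence, each sequence of ordinals $(a_{i,n})_n$ is nondecreasing. Put $I_{i,n}=(a_{i,n},a_{i,n+1}]$. Then $h_{n+1}-h_n$ vanishes outside $D_n=\bigcup_iI_{i,n}$, and for $n<n'$ every point of $I_{i,n}$ precedes every point of $I_{i,n'}$.

We claim that two of the sets $D_n$ are disjoint. If not, Ramsey's theorem gives $i,j$ and $n_1<n_2<n_3<n_4$ for which there are points $x\in I_{i,n_1}\cap I_{j,n_4}$ and $y\in I_{i,n_2}\cap I_{j,n_3}$. The intervals with index $i$ show that $x<y$, and those with index $j$ show that $y<x$. This proves the claim.

If $D_n\cap D_{n'}=\varnothing$, the vectors $u=f_{n+1}-f_n$ and $v=f_{n'+1}-f_{n'}$ have norm at least $1/2$ and satisfy $|u|\wedge|v|\leq2\eps$. After normalization they contradict Lemma \ref{lem:overlap}.
\end{proof}

\section{SPR embeddings with absolute constants}\label{sec:embeddings}

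We now show that the conditions of Section \ref{sec:obstructions} are sufficient. Call a contraction $P:E\to C(Z)$ \emph{$C$-stable} if
\[
\min_{|\lambda|=1}\|f-\lambda g\|\leq C\,\big\||Pf|-|Pg|\big\|\qquad(f,g\in E).
\]
Two observations will be used repeatedly. First, if $E\subseteq C(L)$ and $P$ is $C$-stable, then
\begin{equation}\label{eq:append}
f\mapsto(f,Pf)\text{ maps $E$ isometrically onto a $C$-SPR subspace of }C(L\sqcup Z).
\end{equation}
Second, \eqref{eq:identity} shows that for real scalars
\begin{equation}\label{eq:realcrit}
\text{a contraction $P$ is $C$-stable if }\big\||Pu|\wedge|Pv|\big\|\geq1/C\text{ for all }u,v\in S_E.
\end{equation}

\subsection{Lowering the rank and creating overlaps}
The first lemma is a telescoping device familiar from the isomorphic theory of these spaces; compare \cite{BP,CG}.

\begin{lemma}\label{lem:split}
Let $L=[1,\omega^\alpha\cdot m]$, where $\alpha=\eta\cdot j+\tau<\omega_1$, $\eta\geq1$ and $j<\omega$. There are a countable compact space $S$, a point $o\in S$ and a contraction $R:C(L)\to C(S)$ such that
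\[
Rf(o)=0\quad\text{and}\quad\|f\|\leq(2j+1)\|Rf\|\qquad(f\in C(L)).
\]
Moreover, $\rk S\leq\max\{\eta,\tau\}$, and $S^{(\eta)}\subseteq\{o\}$ if $\tau<\eta$.
\end{lemma}

\begin{proof}
For $0\leq i\leq j$, the set $L_i=L^{(\eta\cdot i)}$ is closed and contains $\max L$. Hence $\pi_i(s)=\min\{t\in L_i:t\geq s\}$ is a continuous retraction of $L$ onto $L_i$. Let $X$ be the topological sum of $L_j$ and the locally compact spaces $X_i=L_{i-1}\setminus L_i$, $1\leq i\leq j$. Let $S=X\cup\{o\}$ be its one-point compactification, with $o$ isolated if $X$ is compact. Define
\[
Rf=f\ \text{ on }L_j,\qquad Rf=\tfrac12(f-f\circ\pi_i)\ \text{ on }X_i,\qquad Rf(o)=0.
\]
Since $f-f\circ\pi_i$ is continuous on $L_{i-1}$ and vanishes on $L_i$, the function $Rf$ is continuous. Clearly $\|R\|\leq1$. Given $s_0\in L$, put $s_i=\pi_i(s_{i-1})$. Then $|f(s_{i-1})-f(s_i)|\leq2\|Rf\|$ for each $i$, and $|f(s_j)|\leq\|Rf\|$. So $|f(s_0)|\leq(2j+1)\|Rf\|$.

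Finally, $X_i$ is open in $L_{i-1}$ and misses $L_{i-1}^{(\eta)}=L_i$, so its points have rank less than $\eta$ in $S$. As $L_j$ is clopen in $S$, it follows that $r(o)\leq\eta$. The points of $L_j$ have rank at most $\tau$ in $S$.
\end{proof}

The next lemma forms pairs. Its complex part is a quantitative form of \cite[Lemma 2.6]{GHT}, with two more phases. The proof uses polarization, as in \cite{ABFM}.

\begin{lemma}\label{lem:pairs}
For $i=1,2$, let $R_i:E\to C(S_i)$ be contractions with $\|f\|\leq D_i\|R_if\|$ for all $f\in E$. For a finite subset $\Omega$ of $\{(a,b)\in\F^2:|a|+|b|\leq1\}$, define $P:E\to C(S_1\times S_2\times\Omega)$ by
\[
Pf\big(s,t,(a,b)\big)=aR_1f(s)+bR_2f(t).
\]
\begin{enumerate}[(a)]
\item If $\F=\R$ and $\eps>0$, then $P$ is $(D_1+D_2+\eps)$-stable for a suitable $\Omega$.
\item If $\F=\C$, $R_1=R_2$ and $\Omega=\{(\frac12,\frac\zeta2):\zeta^4=1\}$, then $P$ is $(1+4\sqrt2)D_1$-stable.
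\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $c=1/(D_1+D_2)$. Given $u,v\in S_E$, choose $s,t$ with $|R_1u(s)|\geq1/D_1$ and $|R_2v(t)|\geq1/D_2$, and let
\[
p=(R_1u(s),R_1v(s)),\qquad q=(R_2u(t),R_2v(t)).
\]
We claim that there are $a,b$ with $|a|+|b|\leq1$ such that both coordinates of $ap+bq$ have modulus at least $c$. Changing the signs of $p$ and $q$, we may assume $p_1,q_2>c$. If $|p_2|\geq c$ or $|q_1|\geq c$, then $p$ or $q$ itself works.

Otherwise $\Delta=p_1q_2-p_2q_1>0$. Choose $\sigma=\pm1$ with $\sigma(p_2+q_1)\geq0$. The equation $ap+bq=(c,\sigma c)$ has the solution $a=c(q_2-\sigma q_1)/\Delta$, $b=\sigma c(p_1-\sigma p_2)/\Delta$, and so
\[
|a|+|b|=\frac{c(p_1+q_2)-c|p_2+q_1|}{p_1q_2-p_2q_1}.
\]
We have $c(p_1+q_2)\leq p_1q_2$, because $1/p_1+1/q_2\leq1/c$. We also have $p_2q_1\leq c|p_2+q_1|$: this is trivial unless $p_2$ and $q_1$ have the same sign, and then it follows from $|p_2|<c$. Hence $|a|+|b|\leq1$, proving the claim.

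Since $p,q\in[-1,1]^2$, taking for $\Omega$ an $\eps'$-net of the unit ball of $\ell_1^2$ gives $\||Pu|\wedge|Pv|\|\geq c-\eps'$. For small $\eps'$, the result follows from \eqref{eq:realcrit}.

(b) Let $f,g\in E$, $F=R_1f$, $G=R_1g$ and $d=\||Pf|-|Pg|\|$. We may assume $M=\|F\|\geq\|G\|$ and $M>0$. Multiplying $f$ and $g$ by unimodular scalars, we may also assume that $F(s)=M$ and $G(s)\geq0$ for some $s$. Evaluation at $(s,s,(\frac12,\frac12))$ gives $0\leq M-G(s)\leq d$. For every $t$ and every fourth root of unity $\zeta$,
\[
\big||F(t)+\zeta F(s)|-|G(t)+\zeta G(s)|\big|\leq2d .
\]
Now use $z\overline w=\frac14\sum_\zeta\zeta|z+\zeta w|^2$ and $\frac14\sum_\zeta|z+\zeta w|\leq(|z|^2+|w|^2)^{1/2}$ to get
\[
|MF(t)-G(s)G(t)|\leq\frac{2d}4\sum_\zeta\big(|F(t)+\zeta F(s)|+|G(t)+\zeta G(s)|\big)\leq4\sqrt2\,Md .
\]
Thus $M|F(t)-G(t)|\leq4\sqrt2\,Md+(M-G(s))|G(t)|\leq(1+4\sqrt2)Md$, and $\|f-g\|\leq D_1\|F-G\|\leq(1+4\sqrt2)D_1d$.
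\end{proof}

\begin{prop}\label{prop:stable}
Let $L=[1,\omega^\alpha\cdot m]$ with $1\leq\alpha<\omega_1$, and write $\alpha$ as in \eqref{eq:leading}. Put $C=10+\eps$ with $\eps>0$ if $\F=\R$, and $C=47$ if $\F=\C$. There are a countable compact space $Z$ and a $C$-stable operator $P:C(L)\to C(Z)$ such that
\[
|Z^{(\rho\cdot2)}|\leq1\quad\text{if }k\leq2,\qquad Z^{(\alpha)}=\varnothing\quad\text{if }k\geq3.
\]
\end{prop}

\begin{proof}
Suppose first that $k\leq2$. Lemma \ref{lem:split} with $\eta=\rho$, $j=k$ and $\tau=\alpha'$ gives $R:C(L)\to C(S)$ with $\|f\|\leq5\|Rf\|$ and $S^{(\rho)}\subseteq\{o\}$. Lemma \ref{lem:pairs} with $R_1=R_2=R$ gives a $C$-stable operator $P$ into $C(S\times S\times\Omega)$. By (F2), the derivative of order $\rho\cdot2=\rho\oplus\rho$ of this product is contained in the finite set $\{(o,o)\}\times\Omega$, on which every $Pf$ vanishes. Let $Z$ be the quotient obtained by collapsing this set to a point. Then $P$ may be regarded as an operator into $C(Z)$, and $|Z^{(\rho\cdot2)}|\leq1$ by (F1).

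Now suppose that $k\geq3$. For $d\in\{2,3,4\}$, put $l=\lceil k/d\rceil$ and write $k=lj+h$ with $1\leq h\leq l$. Then $j\leq d-1$. Lemma \ref{lem:split} with $\eta=\rho\cdot l$ and $\tau=\rho\cdot h+\alpha'$ gives a contraction $R_d:C(L)\to C(S_d)$ with
\[
\|f\|\leq(2d-1)\|R_df\|,\qquad\rk S_d\leq\rho\cdot\lceil k/d\rceil+\alpha'.
\]
Apply Lemma \ref{lem:pairs} to $R_d$ and $R_{d'}$, where
\[
(d,d')=\begin{cases}(3,3)&\text{if }k\neq4,\\(2,4)&\text{if }k=4\text{ and }\F=\R,\\(4,4)&\text{if }k=4\text{ and }\F=\C.\end{cases}
\]
The resulting operator is $C$-stable, since $5+5=3+7=10$ and $7(1+4\sqrt2)<47$. In every case $\lceil k/d\rceil+\lceil k/d'\rceil\leq k-1$. As $\alpha'\odot2<\rho$, (F2) shows that $Z=S_d\times S_{d'}\times\Omega$ has rank at most $\rho\cdot(k-1)+\alpha'\odot2<\alpha$.
\end{proof}

\subsection{The answer to the question of Freeman, Oikhberg, Pineau and Taylor}

\begin{proof}[Proof of Theorem \ref{thm:isometric}]
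We begin with sufficiency in (b). Take $Z$ and $P$ from Proposition \ref{prop:stable} and put $S=L\sqcup Z$. By \eqref{eq:append}, $C(S)$ contains an isometric copy of $C(L)$ with the stated SPR constant. If $\alpha<\rho\cdot2$, then $|S^{(\rho\cdot2)}|\leq1$. If $\alpha=\rho\cdot2$, then $|S^{(\alpha)}|\leq m+1$. If $\alpha>\rho\cdot2$, then $Z^{(\alpha)}=\varnothing$ and $|S^{(\alpha)}|=m$. In each case (F5) carries the copy into $C(K)$.

If $K^{(\rho\cdot2)}\neq\varnothing$, what we have just proved gives an SPR copy of $C[1,\omega^\rho]$ in $C(K)$. This space is isomorphic to $C(L)$ by (F3), so the condition in (a) is sufficient.

Necessity in (a) is trivial if $K$ is not scattered. Otherwise it follows from Lemma \ref{lem:countable}, Proposition \ref{prop:doubling} and (F3). Necessity in (b) follows from (a) when $\alpha<\rho\cdot2$, from Proposition \ref{prop:extra} when $\alpha=\rho\cdot2$, and from (F4) and (F1) when $\alpha>\rho\cdot2$.
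\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isomorphic}]
$(ii)\Rightarrow(i)$ follows from Theorem \ref{thm:isometric}(a), because subspaces of SPR subspaces do SPR.

$(i)\Rightarrow(ii)$ By Lemma \ref{lem:countable}, we may assume that $K$ is countable. Let $\rho$ be the least rank of a countable compact $S$ such that $E$ embeds isomorphically into $C(S)$. Since $E$ is infinite-dimensional, $\rho\geq1$. By (F3) and minimality, $\rho$ equals its own leading power $\omega^\beta$, and $E$ embeds into $C[1,\omega^\rho]$. Proposition \ref{prop:doubling} gives $K^{(\rho\cdot2)}\neq\varnothing$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:answer}]
Note that $[0,\omega^\alpha]$ and $[1,\omega^\alpha]$ are homeomorphic. Assume (iii), and let $K^{(\alpha)}$ be infinite. If $\alpha=1$, then $K^{(2)}\neq\varnothing$; otherwise $\alpha\geq\rho\cdot2$. In both cases Theorem \ref{thm:isometric}(b) gives (ii). Clearly (ii) implies (i).

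If (iii) fails, take $K=[1,\omega^{\alpha+1}]$, so that $K^{(\alpha)}$ is infinite. For uncountable $\alpha$, the space $C[0,\omega^\alpha]$ is nonseparable and Theorem \ref{thm:separable} shows that (i) fails. For countable $\alpha$, we have $\omega\leq\rho\leq\alpha<\rho\cdot2$. Then $\alpha+1<\rho\cdot2$, and (i) fails by Theorem \ref{thm:isometric}(a).
\end{proof}

\begin{rem}
The construction also gives isometric copies of general spaces. Let $K$ be scattered, and let $E\subseteq C(K)$ embed isomorphically into $C[1,\omega^\rho]$, where $\rho=\omega^\beta<\omega_1$. If $K^{(\rho\cdot2)}$ is infinite, then $E$ is isometric to an SPR subspace of $C(K)$. Indeed, Proposition \ref{prop:stable} gives a stable operator from $E$ into some $C(Z)$ with $|Z^{(\rho\cdot2)}|\leq1$. With $K_0$ as in Lemma \ref{lem:countable}, apply \eqref{eq:append}, and then (F5) with $S=K_0\sqcup Z$ and $\xi=\max\{\rk K_0,\rho\cdot2\}$.
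\end{rem}

\section{The optimal real SPR constant}\label{sec:constant}

In this section $\F=\R$, $1\leq\alpha<\omega_1$ and $L=[1,\omega^\alpha]$. We first construct the optimal embeddings, then develop a tool for lower bounds, and finally prove Theorem \ref{thm:constant}.

\subsection{The extremal embeddings}\label{sec:extremal}
Fix an integer $n\geq1$ and put
\[
\vartheta=\frac\pi{4n-1},\qquad\gamma=2\cos\vartheta,\qquad C_n=1+\sec\vartheta,\qquad c=\frac1{C_n}.
\]
Then $1\leq\gamma<2$, $\frac13\leq c<\frac12$ and $2c=\gamma(1-c)$. With the conventions $1/0=\infty$ and $1/\infty=0$, define
\[
u_j=\frac{\sin(2j\vartheta)}{\sin((2j+1)\vartheta)}\quad(0\leq j\leq2n-1),\qquad
w_j=\frac{\sin((2j+2)\vartheta)}{\sin((2j+1)\vartheta)}\quad(0\leq j\leq2n-2).
\]
The function $\sin y/\sin(y+\vartheta)$ increases on $[0,\pi-\vartheta)$, and $(4n-1)\vartheta=\pi$. Therefore
\begin{equation}\label{eq:u}
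0=u_0<u_1<\dots<u_{2n-1}=\infty,\qquad u_{2n-1-j}=1/u_j,\qquad0<w_j<\infty .
\end{equation}
The recurrence $\sin((i-1)\vartheta)+\sin((i+1)\vartheta)=\gamma\sin(i\vartheta)$ gives
\begin{equation}\label{eq:w}
\gamma-u_j=w_j,\qquad\gamma-1/u_{j+1}=1/w_j\qquad(0\leq j\leq2n-2).
\end{equation}

For $n=1$, the next construction amounts to the embedding $f\mapsto\frac12(f(s)+f(t))$ of \cite{GHT}.

\begin{prop}\label{prop:upper}
If $|K^{(\alpha\odot2)}|\geq n$, then $C(K)$ has a $C_n$-SPR subspace isometric to $C(L)$.
\end{prop}

\begin{proof}
For $0<w<\infty$ and $f\in C(L)$, define functions on $L\times L$ by
\[
T^\pm_wf(s,t)=\frac{wf(s)\pm f(t)}{1+w}.
\]
Take one copy of $L\times L$ for each of the operators
\[
T^+_{w_j}\quad(0\leq j\leq2n-2),\qquad T^-_{u_j}\quad(1\leq j\leq n-1).
\]
In the topological sum of these copies, identify the corners $(\omega^\alpha,\omega^\alpha)$ of the copies of the first kind, and call the quotient $S$. All the functions $T^+_wf$ equal $f(\omega^\alpha)$ at the corner, so the listed operators combine into a contraction $T:C(L)\to C(S)$. It is isometric because $T^+_wf(s,s)=f(s)$. By (F1) and (F2), $|S^{(\alpha\odot2)}|\leq1+(n-1)=n$. In view of (F5) and \eqref{eq:realcrit}, it suffices to show that $\||Tf|\wedge|Tg|\|\geq c$ for all $f,g\in S_{C(L)}$.

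Since $T^-_{1/w}f(s,t)=-T^-_wf(t,s)$, the symmetry in \eqref{eq:u} lets us use $T^-_{u_j}$ for every $1\leq j\leq2n-2$. After changing signs, $f(s)=g(t)=1$ for some $s,t\in L$. If $|g(s)|\geq c$ or $|f(t)|\geq c$, we evaluate at $(s,s)$ or $(t,t)$ in a copy of the first kind. Otherwise
\[
p=\frac{c+f(t)}{1-c}\qquad\text{and}\qquad q=\frac{c+g(s)}{1-c}
\]
lie in $(0,\gamma)$. At the point $(s,t)$ we have
\begin{align*}
T^-_wf&=c+\frac{1-c}{1+w}\,(w-p),&-T^-_wg&=c+\frac{1-c}{1+w}\,(1-wq),\\
T^+_wf&=c+\frac{1-c}{1+w}\,\big(w-(\gamma-p)\big),&T^+_wg&=c+\frac{1-c}{1+w}\,\big(1-w(\gamma-q)\big).
\end{align*}
Choose $j$ with $u_j<p\leq u_{j+1}$. If $q\leq1/u_{j+1}$, then $u_{j+1}$ is finite, and both quantities in the first line are at least $c$ for $w=u_{j+1}$. If $q>1/u_{j+1}$, then \eqref{eq:w} gives $\gamma-p<w_j$ and $\gamma-q<1/w_j$. Both quantities in the second line are then at least $c$ for $w=w_j$.
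\end{proof}

\subsection{Lower bounds}
Let $T:C(L)\to C(K)$ be an isometric embedding. For $x\in K$, let $\mu_x$ be the measure on $L$ representing $f\mapsto Tf(x)$, so that $\|\mu_x\|\leq1$. Given $\theta>0$, a clopen set $A\subseteq L$ and $s\in A$, put
\[
W_\theta(s,A)=\{x\in K:|\mu_x(U)|\geq\theta\text{ for every clopen $U$ with }s\in U\subseteq A\}.
\]
This set is closed, since $\mu_x(U)=T\chi_U(x)$. Letting $U$ shrink to $s$, we see that
\begin{equation}\label{eq:atom}
x\in W_\theta(s,A)\quad\Longrightarrow\quad|\mu_x(\{s\})|\geq\theta .
\end{equation}
For a given $x$, the inequality on the right holds for at most $1/\theta$ points $s$.

The following lemma is a two-variable version of the induction behind Gordon's theorem on embeddings of distortion less than $3$ \cite{Gordon}; see also \cite{CHRS} for a related induction. Tracking two points at once is what produces the natural sum.

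\begin{lemma}\label{lem:rank}
Let $H\subseteq K$ be closed and $\theta>0$. Suppose that
\[
H\cap W_\theta(s,A)\cap W_\theta(t,B)\neq\varnothing
\]
whenever $A,B$ form a clopen partition of $L$ and $s\in A$, $t\in B$ are isolated points. Then $H^{(\alpha\odot2)}\neq\varnothing$.
\end{lemma}

\begin{proof}
Fix such a partition and write $W(s,t)=W_\theta(s,A)\cap W_\theta(t,B)$. We claim that
\begin{equation}\label{eq:claim}
W(s,t)\cap H^{(r(s)\oplus r(t))}\neq\varnothing\qquad(s\in A,\ t\in B).
\end{equation}
We use induction on $\xi=r(s)\oplus r(t)$. The case $\xi=0$ is the hypothesis. For $\xi>0$, compactness reduces the claim to showing that $W(s,t)$ meets $H^{(\xi'+1)}$ for each $\xi'<\xi$.

By \eqref{eq:natural}, and exchanging the roles of $s$ and $t$ if necessary, there is $\eta<r(s)$ with $\xi'\leq\eta\oplus r(t)<\xi$. Choose distinct points $s_i\in A$ of rank $\eta$ converging to $s$. The inductive hypothesis gives $x_i\in W(s_i,t)\cap H^{(\xi')}$. By \eqref{eq:atom}, no point occurs infinitely often among the $x_i$, so they have an accumulation point $x\in H^{(\xi'+1)}$. This point lies in the closed set $W_\theta(t,B)$. If $U$ is clopen and $s\in U\subseteq A$, then $s_i\in U$ for large $i$, and hence $|T\chi_U(x_i)|\geq\theta$ for large $i$. It follows that $|T\chi_U(x)|\geq\theta$. So $x\in W(s,t)$, and \eqref{eq:claim} is proved.

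Now let $\eta<\alpha$. There are infinitely many $t\in L$ of rank $\eta$. For each of them, apply \eqref{eq:claim} with $B=[1,t]$ and $s=\omega^\alpha$ to get $x\in H^{(\alpha\oplus\eta)}$ with $|\mu_x(\{t\})|\geq\theta$. Thus $H^{(\alpha\oplus\eta)}$ is infinite and $H^{((\alpha\oplus\eta)+1)}\neq\varnothing$. By \eqref{eq:natural}, the supremum of the ordinals $(\alpha\oplus\eta)+1$ is $\alpha\odot2$, and compactness finishes the proof.
\end{proof}

\begin{prop}\label{prop:four}
If $T(C(L))$ does $C$-SPR with $C<4$, then $K^{(\alpha\odot2)}\neq\varnothing$.
\end{prop}

\begin{proof}
Let $A,B,s,t$ be as in the hypothesis of Lemma \ref{lem:rank}. The functions $f=\frac13(\chi_A+2\chi_s)$ and $g=\frac13(\chi_B+2\chi_t)$ have norm one. By Lemma \ref{lem:overlap}, there is $x\in K$ with $|\mu_x(f)|,|\mu_x(g)|\geq1/C$. Then $|\mu_x|(B)\geq1/C$, so $|\mu_x|(A)\leq1-1/C$. If $U$ is clopen and $s\in U\subseteq A$, then $|3f-2\chi_U|\leq\chi_A$. Hence
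\[
2|\mu_x(U)|\geq3|\mu_x(f)|-|\mu_x|(A)\geq\frac4C-1>0 .
\]
The same argument applies to $t$ and $B$. Lemma \ref{lem:rank}, with $H=K$ and $\theta=\frac2C-\frac12$, gives the result.
\end{proof}

\begin{prop}\label{prop:lower}
If $|K^{(\alpha\odot2)}|=n$ with $1\leq n<\omega$, and $T(C(L))$ does $C$-SPR, then $C\geq C_n$.
\end{prop}

\begin{proof}
We keep the notation of Section \ref{sec:extremal}. Suppose that $c'=1/C>c$, and put $d=(c'-c)/(1-c)>0$. We will construct a closed set that satisfies the hypothesis of Lemma \ref{lem:rank} but misses $K^{(\alpha\odot2)}$.

\medskip\noindent\textbf{Step 1: choice of parameters.}
Consider the set
\[
V=\Big\{\frac{1+y}{1-y}:\ y=\pm T\uno(x),\ x\in K^{(\alpha\odot2)}\Big\}\subseteq[0,\infty].
\]
It is a union of at most $n$ sets of the form $\{v,1/v\}$. Let $e=\min V$, so that $0\leq e\leq1$. For $0\leq j\leq2n-2$, put $p_j=u_j$ and $q_j=1/u_{j+1}$, except that $p_0=e$ and $q_{2n-2}=e$. The $2n-1$ sets
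\[
I_j=\{v\in(0,\infty):v>p_j,\ 1/v>q_j\}\subseteq(u_j,u_{j+1})
\]
are pairwise disjoint. One of them misses $V$. Indeed, if $e\geq u_1$, then $I_0$ is empty. If $e<u_1$, then $1/e>u_{2n-2}$, neither $e$ nor $1/e$ belongs to any $I_j$, and $V$ has at most $2n-2$ other elements.

Fix $j$ with $I_j\cap V=\varnothing$, and write $p=p_j$, $q=q_j$, $z_1=\gamma-p$, $z_2=\gamma-q$. From \eqref{eq:w} and $e\leq1\leq\gamma$ we obtain
\[
z_1,z_2\in[0,\gamma],\qquad w_j-e\leq z_1\leq w_j,\qquad1/w_j-e\leq z_2\leq1/w_j .
\]
Therefore $z_1z_2\leq1\leq(z_1+e)(z_2+e)$, which implies
\begin{equation}\label{eq:z}
0\leq1-z_1z_2\leq e(z_1+z_2+e)\leq\gamma e(2+z_1+z_2).
\end{equation}

\medskip\noindent\textbf{Step 2: the closed set.}
For $y\in[-1,1]$, write $y_\pm=(1\pm y)/2$. Let $H$ be the set of those $x\in K$ for which $y=T\uno(x)$ or $y=-T\uno(x)$ satisfies at least one of the conditions
\begin{gather}
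y_+-py_-\geq d\quad\text{and}\quad y_--qy_+\geq d,\label{eq:I}\\
(1-z_1z_2)y_+-\gamma(2+z_1+z_2)y_-\geq d.\label{eq:II}
\end{gather}
The set $H$ is closed. If $x\in K^{(\alpha\odot2)}$ and $y=\pm T\uno(x)$, then $y_+/y_-$ and its reciprocal belong to $V$. Condition \eqref{eq:I} would place $y_+/y_-$ in $I_j$, which is impossible. Condition \eqref{eq:II} fails because of \eqref{eq:z} and $y_-\geq ey_+$. Hence $H\cap K^{(\alpha\odot2)}=\varnothing$, and so $H^{(\alpha\odot2)}=\varnothing$.

\medskip\noindent\textbf{Step 3: the test functions.}
Let $A,B,s,t$ be as in the hypothesis of Lemma \ref{lem:rank}, and put
\[
f=c\uno+(1-c)(\chi_s-z_1\chi_t),\qquad g=c\uno+(1-c)(\chi_t-z_2\chi_s).
\]
Since $(1-c)\gamma=2c$, we have $f(s)=g(t)=1$ and $f(t),g(s)\in[-c,c]$. Both functions equal $c$ elsewhere. By Lemma \ref{lem:overlap}, there is $x\in K$ with $|\mu_x(f)|,|\mu_x(g)|\geq c'$.

If $U$ is clopen and $s\in U\subseteq A$, then $\|f-2c\chi_U\|\leq c$, because $0<1-2c\leq c$. Hence $|\mu_x(U)|\geq\theta:=(c'-c)/(2c)$. Arguing in the same way with $g$, we get $x\in W_\theta(s,A)\cap W_\theta(t,B)$.

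It remains to show that $x\in H$. Choose $\mu=\pm\mu_x$ with $\mu(f)\geq c'$, and put $y=\mu(L)$, $a=\mu(\{s\})$, $b=\mu(\{t\})$. As $\|\mu\|\leq1$, the measure of every set lies in $[-y_-,y_+]$. In particular this is so for $a$, $b$ and $a+b$. Direct computation gives
\begin{gather*}
\frac{\mu(f)-c}{1-c}=a-z_1b-\gamma y_-,\qquad\frac{\mu(g)-c}{1-c}=b-z_2a-\gamma y_-,\\
\frac{-\mu(g)-c}{1-c}=-b+z_2a-\gamma y_+ .
\end{gather*}
If $\mu(g)\leq-c'$, the first and third quantities are at least $d$. They are at most $y_+-py_-$ and $y_--qy_+$, respectively, so \eqref{eq:I} holds. If $\mu(g)\geq c'$, the first and second quantities are at least $d$. Multiplying them by $1+z_2$ and $1+z_1$, respectively, and adding, we find
\[
(1-z_1z_2)(a+b)-\gamma(2+z_1+z_2)y_-\geq d .
\]
Since $1-z_1z_2\geq0$ and $a+b\leq y_+$, this gives \eqref{eq:II}.

Thus $x\in H$ in both cases. Lemma \ref{lem:rank} now yields $H^{(\alpha\odot2)}\neq\varnothing$, contradicting Step 2.
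\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
Part (a) is the combination of Propositions \ref{prop:upper} and \ref{prop:lower}.

For (b), Proposition \ref{prop:upper} gives $\kappa_\alpha(K)\leq C_n$ for every $n$, and $C_n\to2$. Conversely, let $T$ be an isometric embedding and $s\neq t$ isolated points of $L$. Since $\|\chi_s\pm\chi_t\|=1$, we have $|T\chi_s|+|T\chi_t|\leq1$, and so $\||T\chi_s|\wedge|T\chi_t|\|\leq\frac12$. By Lemma \ref{lem:overlap}, every SPR constant of $T(C(L))$ is at least $2$.

The inequality in (c) is Proposition \ref{prop:four}. Write $\alpha$ as in \eqref{eq:leading}. If $\alpha=\rho$, then $\alpha\odot2=\rho\cdot2$, and $\kappa_\alpha(K)=\infty$ by Theorem \ref{thm:isometric}(a). Otherwise $\alpha=\rho+\tau$, where $\rho$ and $\tau=\rho\cdot(k-1)+\alpha'$ are both smaller than $\alpha$. Lemma \ref{lem:split} with $\eta=\rho$ and $j=1$ gives a contraction $R:C(L)\to C(S)$ with $\|f\|\leq3\|Rf\|$ and $\rk S<\alpha$. For $\eps>0$, Lemma \ref{lem:pairs}(a), applied to the identity of $C(L)$ and to $R$, gives a $(4+\eps)$-stable operator into $C(Z)$, where $Z=L\times S\times\Omega$. By (F2), $\rk Z<\alpha\odot2$. Hence $K=L\sqcup Z$ satisfies $K^{(\alpha\odot2)}=\varnothing$, and $\kappa_\alpha(K)\leq4+\eps$ by \eqref{eq:append}.
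\end{proof}

\end{document}
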